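\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\def\No{\mathbf{No}}\def\On{\mathbf{On}}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\FF{\mathbb F}
\def\cE{\mathcal E}\def\cL{\mathcal L}\def\cH{\mathcal H}\def\cR{\mathcal R}\def\cV{\mathcal V}
\def\fm{\mathfrak m}\def\fM{\mathfrak M}\def\ep{\varepsilon}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title[Multiple integrals on the surreals]{Multiple integrals on the surreals:\\ existence, uniqueness, and the necessity of $i$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conway, Kruskal and Norton asked for an explicitly defined integral calculus on the field $\No$ of surreal numbers. The known constructions either integrate extensions of real functions of one variable, or admit several variables and infinite parameters but no exponentials. This paper treats the integrands $fe^g$ on $\No^n$, where $g$ is subanalytic, $f$ is built from subanalytic functions and their logarithms, and both contain arbitrary surreal parameters.

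On the negative side, no explicit surreal-valued integral of these functions obeys the rules of calculus in two variables. The classical evaluation of the Gaussian integral, carried out for $e^{\omega(x^2+y^2)}$ on the unit square, already produces a set of reals without the Baire property.

On the positive side, the obstruction disappears when values in $\No[i]$ are allowed. We construct an explicit integral in every dimension, on a class closed under integration with parameters, which satisfies the fundamental theorem of calculus, the change of variables formula and Fubini's theorem. If all sets of reals have the Baire property, this integral and its complex conjugate are the only ones. Thus the rules of calculus force the Stokes constants to appear. For example, $\int_1^\omega e^t\,dt/t$ has the real part conjectured by Conway and Kruskal, and imaginary part $\pm\pi$.

\smallskip\noindent\textbf{MSC: Primary 12J15, 03H05, 34E05; Secondary 03C64, 03E25, 32B20}
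\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Conway's field $\No$ contains the reals and the ordinals, and it carries an explicitly defined exponential \cite{Co,Go}. Conway, Kruskal and Norton hoped to add an equally explicit integral, and so to do asymptotic analysis by ordinary calculus at infinite values of the variables. Norton's definition failed on $\int_0^\omega e^t\,dt$ \cite[pages 227--228]{Co}. The problem was taken up again in \cite{Fo,RS}, and Siegel ranks it as perhaps the most important open problem about surreal numbers \cite[page 438]{Si}.

Costin, Ehrlich and Friedman \cite{CEF}, and later Costin and Ehrlich \cite{CE}, extended a large class of resurgent real functions to $\No$ and integrated the extensions. They also showed that no explicit integral exists on certain spaces of functions that are constrained only by their growth. Their positive theory concerns real functions of one variable. It does not cover integrands with surreal parameters, as in Laplace's integral $\int_0^1 f(x)e^{\omega g(x)}dx$, and it has no multiple integrals. The calculus of Berarducci and Mantova \cite{BM} is also one-dimensional, and lives on the positive infinite surreals. In several variables, Kaiser \cite{K1,K2} integrates semialgebraic and subanalytic functions over non-Archimedean fields by transferring formulas from $\RR$. That method stops at exponentials, since the error function is not definable in $\RR_{\rm an,exp}$ \cite{DMM2}.

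We solve the integration problem for exponential integrands with subanalytic phase, in all dimensions and with all surreal parameters. The shape of the answer can be seen in the classical identity
\begin{equation}\label{gauss}
\lambda\Big(\int_0^1e^{\lambda u^2}du\Big)^2=e^{\lambda}\int_0^1\frac{e^{\lambda u^2}}{1+u^2}\,du-\frac\pi4 .
\end{equation}
To prove it, cut the unit square along its diagonal and put $y=xu$ in $\iint e^{\lambda(x^2+y^2)}$. Any integral calculus on $\No$ must satisfy \eqref{gauss} at $\lambda=\omega$. Write $\int_0^1e^{\omega u^2}du=e^\omega S+D$, where $S$ is the usual divergent asymptotic series, which converges in Conway's sense. We show that, unless the integral gives rise to a discontinuous linear functional, \eqref{gauss} reduces to
\[\omega D^2=-\pi/4 .\]
This equation has no solution in $\No$ and two solutions in $\No[i]$. We prove that each of the two extends to an integral in all dimensions, and that in the absence of discontinuous functionals there are no others.

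The main difficulty in the construction is to show that the integral depends only on the values of the integrand, which is where Norton's definition broke down. This requires proving that a function of our class with zero derivative is constant, although $\No$ is totally disconnected.

Several ideas are borrowed. The use of automatic continuity comes from \cite{CF,CEF}. Our class of functions is modelled on the class of real oscillatory integrals of Cluckers, Comte, Miller, Rolin and Servi \cite{CCMRS}. Our contours are those of lateral Borel summation, whereas \cite{CEF,CE} use \'Ecalle's real averages \cite{Ec}. The cochains and the Phragm\'en--Lindel\"of argument of \S\ref{Slat} are in the tradition of \cite{Il,MR}.

\subsection{Definitions and notation}
We work in $\mathrm{NBG}^-+\mathrm{DC}$, class theory with dependent choice as its only choice principle. We write $a\prec b$ if $a/b$ is infinitesimal, $a\preceq b$ if $a/b$ is finite, and $a\asymp b$ if $a\preceq b\preceq a$. The \emph{galaxy} of $w$ is $\{w+s: s\text{ finite}\}$. ``Bounded'' means bounded by a surreal number, possibly an infinite one. Limits and derivatives are defined with surreal $\epsilon$ and $\delta$, and $x\to\On$ means that $x$ increases beyond every surreal.

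With its exponential and the restricted analytic functions, $\No$ is an elementary extension of the o-minimal structure $\RR_{\rm an,exp}$ \cite{DE,DMM}. We call this fact \emph{transfer}. ``Definable'' means definable in this structure with surreal parameters. \emph{Subanalytic} means definable without the unrestricted exponential. ``Almost everywhere'' means outside a definable class with empty interior. A function is \emph{constructible} if it lies in the $\No[i]$-algebra generated by the subanalytic functions and the logarithms of the positive ones. Functions are extended by $0$ outside their domains.

A constructible function on $\No^n$ has the form $f(c,\cdot)$, with $c\in\No^k$ and $f$ constructible on $\RR^{k+n}$. By the theorems of Cluckers and Miller \cite{CM1,CM2}, there are constructible $F_0,F_1$ on $\RR^k$ such that, for real $c$, the function $f(c,\cdot)$ is Lebesgue integrable exactly when $F_0(c)=0$, and its integral is then $F_1(c)$. As in \cite{K2}, we use these formulas for surreal $c$ to define \emph{integrable} and $\int f$. By transfer, this is independent of the presentation and obeys the usual rules.

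Let $\cE_n$ be the $\No[i]$-span of the functions $fe^g$ on $\No^n$, with $f$ constructible and integrable and $g$ subanalytic and bounded. Integrands that agree almost everywhere are identified.

\begin{Definition}\label{Dint}
An \emph{integral} is a family of $\No[i]$-linear maps $I:\cE_n\to\No[i]$, $n\ge1$, with the following properties.
\begin{enumerate}[i.]
\item $I(f)=\int f$ for integrable constructible $f$.
\item If $G=fe^g$, with $f$ and $g$ continuous on $[a,b]$, then $I(G'1_{[a,b]})=G(b)-G(a)$.
\item $I(F1_Y)=I((F\circ\psi)\,|\det\psi'|\,1_X)$ for every subanalytic $C^1$ diffeomorphism $\psi:X\to Y$ between open classes.
\item If $F\in\cE_{m+n}$ and $x\mapsto I(F(x,\cdot))$ is in $\cE_m$, then the integral of this function is $I(F)$.
\item For $f(t)=t^r\log^\ell t$, with $r\in\QQ$ and $\ell\in\NN$, the number $I(fe^{-t}1_{[1,x]})$ tends to the real number $\int_1^\infty fe^{-t}dt$ as $x\to\On$.
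\end{enumerate}
The integral is \emph{real} if it maps $\No$-valued functions into $\No$.
\end{Definition}

\subsection*{Organization of the paper}
The results are stated in \S\ref{Smain}. Section \ref{Sprel} collects facts on surreal series and constructible functions, and \S\ref{Slat} contains the complex analysis. The three theorems are proved in \S\S\ref{Sneg}--\ref{Suniq}. Foundational points are left to \S\ref{Slog}.

\section{Main results}\label{Smain}

\subsection{The obstruction}
The negative result uses only a small part of Definition \ref{Dint}. A \emph{Gaussian functional} is an $\RR$-linear map $J$ from the real functions analytic near $[0,1]$ into $\No$ such that
\begin{gather}
J(\varphi')+2\omega J(u\varphi)=\varphi(1)e^\omega-\varphi(0)\quad\text{for all polynomials }\varphi(u),\label{J1}\\
\omega J(1)^2=e^\omega J\big((1+u^2)^{-1}\big)-\pi/4 .\label{J2}
\end{gather}
If $I$ is real and satisfies i--iv, then $J(\varphi)=I(\varphi\, e^{\omega u^2}1_{[0,1]})$ is a Gaussian functional, by the proof of \eqref{gauss}.

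\begin{Theorem}\label{Tneg}
\begin{enumerate}[i.]
\item If a Gaussian functional exists, then some set of reals lacks the Baire property.
\item $\mathrm{NBG}^-+\mathrm{DC}$ does not prove that a Gaussian functional, or a real integral, exists.
\item There is no set-theoretic description which, provably in $\mathrm{NBG}$, defines a Gaussian functional or a real integral from some real and ordinal parameters.
\end{enumerate}
\end{Theorem}

Parts ii and iii assume that ZF is consistent. In contrast with the obstructions of \cite{CEF,CE}, nothing here is irregular at infinity. The integrands are definable in an o-minimal structure, and each of the corresponding real integrals has a complete asymptotic expansion.

\subsection{Positive results}

\begin{Theorem}[Existence]\label{Tpos}
There are explicitly defined $\No[i]$-vector spaces $\cL_n\supseteq\cE_n$ of functions on $\No^n$, closed under restriction to subanalytic classes, and explicitly defined linear maps $I^+:\cL_n\to\No[i]$, with the following properties.
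\begin{enumerate}[(a)]
\item The restriction of $I^+$ to the $\cE_n$ is an integral.
\item If $F\in\cL_{m+n}$, then $F(x,\cdot)\in\cL_n$ for almost all $x$. The function $x\mapsto I^+(F(x,\cdot))$ is in $\cL_m$, and its integral is $I^+(F)$.
\item If $F\in\cL_m$ and $G\in\cL_n$, then $F(x)G(y)$ is in $\cL_{m+n}$ and has integral $I^+(F)I^+(G)$.
\item The change of variables formula {\rm iii} holds on $\cL_n$.
\item If $F\in\cL_1$, then $y\mapsto I^+(F1_{[a,y]})$ is continuous for $y\ge a$, and has derivative $F$ off a finite set. If $G\in\cL_1$ is continuous on $[a,b]$ and $G'=F$ there off a finite set, then $I^+(F1_{[a,b]})=G(b)-G(a)$.
\item If $f\ge0$ and $f$ is not almost everywhere $0$, then $\Re I^+(fe^g)>0$ and $\Im I^+(fe^g)\prec\Re I^+(fe^g)$.
\end{enumerate}
\end{Theorem}

Put $I^-(F)=\overline{I^+(\overline F)}$ for $F\in\cE_n$. This is also an integral.

\begin{Theorem}[Uniqueness]\label{Tuniq}
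If every set of reals has the Baire property, then there are exactly two integrals, $I^+$ and $I^-$. Hence $\mathrm{NBG}^-+\mathrm{DC}$, if consistent, proves the existence of no other.
\end{Theorem}

\begin{Note}
The average $\frac12(I^++I^-)$ is explicit and real. It satisfies i, ii, iii and v, and it is positive in the sense of (f). So what an explicit surreal-valued integral has to give up is precisely Fubini's theorem.
\end{Note}

\begin{Note}[Scope]
Our phases are subanalytic, so iterated exponentials and the powers $x^\omega$ are not covered. Positivity is proved in the form (f); we do not prove that $\Re I^+(F)\ge0$ for every nonnegative sum $F\in\cE_n$. The definition of $I^+$ uses normal forms and is not a recursion on options. Theorem \ref{Tneg} uses a Banach space of amplitudes, and does not exclude a real theory for algebraic amplitudes alone.
\end{Note}

\section{Surreal numbers and constructible functions: preliminaries}\label{Sprel}

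\subsection{Series with analytic coefficients}
Let $\fM$ be the group of \emph{leaders} $\omega^y$. For a ring $K$, let $K((\fM))$ be the ring of sums $\sum_\fm c_\fm\fm$, $c_\fm\in K$, whose support is a set with no infinite increasing sequence. Conway's normal form identifies $\No[i]$ with $\CC((\fM))$. By Neumann's lemma, a formal power series can be evaluated at infinitesimals, and each leader then receives only finitely many contributions \cite[pages 432--435]{Si}. An analytic function extends by its Taylor series to the points infinitesimally close to its domain. This is how restricted analytic functions act on $\No$.

For a nondegenerate real interval $X$, let $X^*$ be the class of finite surreals with standard part in $X$. Let $\cH(X)=K((\fM))$, where $K$ is the ring of complex-valued analytic functions on $X$. By Taylor expansion of its coefficients, each $B\in\cH(X)$ is a function on $X^*$, and $B$ is determined by its values on $X$. Evaluation respects sums, products, derivatives, substitution into analytic functions, and substitution of infinitesimal series into formal power series.

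Call a real $\kappa\in\cH(X)$ \emph{large} if only infinite leaders occur in it. For real $\theta\in\cH(X)$ we have $e^\theta=e^\kappa B$, with $\kappa$ large and $B\in\cH(X)$.

\begin{Lemma}\label{Lind}
Let $G=\sum_{j=1}^ne^{\kappa_j}B_j$, where $B_j\in\cH(X)$ and the $\kappa_j$ are large with nonconstant pairwise differences. Let $X_0$ be the interior of $X$. If $G=0$ on $X_0^*$, then all $B_j=0$. If $G'=0$ on $X_0^*$, then $G$ is constant on $X^*$.
\end{Lemma}

\begin{proof}
Take a counterexample to the first assertion with $n$ minimal. Then $n\ge2$ and all $B_j\ne0$. Eliminating $e^{\kappa_1}$ between $G=0$ and $G'=0$ gives a shorter relation, in which $e^{\kappa_2}$ has the coefficient
\[(\kappa_2'-\kappa_1')B_1B_2+B_1B_2'-B_2B_1'.\]
Since $K$ is a domain, the greatest leader of the first term exceeds all leaders of the other two. So this coefficient is nonzero, a contradiction.

If $G'=0$, the first assertion gives $B_j'+\kappa_j'B_j=0$ for all $j$. Comparing greatest leaders, we find that either $B_j=0$ or $\kappa_j'=B_j'=0$.
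\end{proof}

\subsection{Preparation}
A real power series is \emph{strong} if it converges near the closed unit polydisc. A \emph{cell} in $\No^k\times\No$ is a class
\[\{(y,t):y\in Y,\ a(y)<\tau<b(y)\},\qquad \tau=\ep(t-\theta(y)),\quad\ep=\pm1,\]
where $Y,a,b$ and the \emph{center} $\theta$ are subanalytic and $0\le a<b$. We allow $b=\On$.

\begin{Proposition}[Lion--Rolin]\label{Pprep}
Let finitely many subanalytic functions on $\No^k\times\No$ be given. Outside finitely many subanalytic graphs, $\No^k\times\No$ is a finite disjoint union of cells on which each function is $0$ or
\[c(y)\,\tau^r\,U\big(u(y),(a/\tau)^{1/p},(\tau/b)^{1/p}\big).\]
Here $r\in\QQ$, $p$ is a positive integer, $c$ and $u:Y\to[-1,1]^N$ are subanalytic, and $U$ is strong with $|U-1|<\frac12$ on the polydisc. The variable containing $a$ is absent if $a=0$, and the one containing $b$ is absent if $b=\On$. Consequently a constructible function is, cell by cell, a finite sum of \emph{prepared terms}
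\begin{equation}\label{term}
A(y)\,\tau^r\log^\ell\tau\;U\big(u(y),(a/\tau)^{1/p},(\tau/b)^{1/p}\big),
\end{equation}
with $A$ constructible and $U$ strong.
\end{Proposition}

\begin{proof}
By transfer we may work over $\RR$. The statement is in \cite{LR} and \cite[Theorem 2.4 and Lemma 2.6]{CM1}, except that there $U$ is only an analytic unit near the compact closure of the range of its arguments. To obtain a single series, take a large constant $C$. On $Ca<\tau<b/C$ the last two arguments are small; partition $Y$ so that $u$ varies little, re-expand $U$ and rescale. Cut the rest of the cell into finitely many pieces $\tau_0<\tau<\tau_1$ with $\tau_1/\tau_0$ close to $1$, and do the same with the center moved to $\tau_0$.
\end{proof}

\section{Lateral expansions}\label{Slat}

This section is classical analysis. We show that the real germs that occur later determine their exponential expansions in the upper half-plane.

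\subsection{Uniqueness of expansions}
A \emph{sector} is a set $\{\phi_1<\arg s<\phi_2,\ |s|>R\}$ on the Riemann surface of the logarithm; we increase $R$ freely. A function is \emph{$k$-flat} on a sector if it is $O(e^{-c|s|^k})$ there for some $c>0$. We use the following fact.
\begin{itemize}
\item[($\dagger$)] Let $f$ be holomorphic on a sector, with $\log|f|\le o(|s|^k)$. If $f$ is $k$-flat on one subsector, it is $k$-flat on every strictly narrower sector.
\end{itemize}
This follows from the two-constants theorem on the pieces $\rho<|s|<4\rho$, whose harmonic measures do not depend on $\rho$.

Let $\FF=\CC((s^{-1}))[\log s]$ and $Q=s\RR[s]$. Let $k\ge1$ be an integer.

\begin{Definition}
A \emph{$k$-cochain} is a family $(A_\phi)_{\phi\in\RR}$ of functions holomorphic on sectors $|\arg s-\phi|<\eta$, with $\eta>0$ fixed, which all have the same asymptotic expansion $\hat A\in\FF$ and whose differences are $k$-flat on the overlaps.

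A \emph{block of level $k$} is a function $f$, holomorphic and $e^{O(|s|^k)}$ on sectors of every finite opening about $\RR^+$, together with a representation
\[f=\sum_je^{q_j}A_{j,\phi}+(\text{a $k$-flat function})\]
on some sector about $\phi=\pi/(2k)$. Here the sum is finite, the $A_j$ are $k$-cochains, $q_j\in Q$ and $\deg q_j\le k$. The \emph{expansion} of the block is $\hat f=\sum_je^{q_j}\hat A_j\in\bigoplus_{q\in Q}e^q\,\FF$.
\end{Definition}

A convergent element of $\FF$ is a block, and so is its product with a block.

\begin{Proposition}\label{Plat}
Let $f_1,\dots,f_n$ be blocks of any levels, and let $q_1,\dots,q_n\in Q$. If $\sum e^{q_j}f_j=0$ for large real $s$, then $\sum e^{q_j}\hat f_j=0$.
\end{Proposition}

\begin{proof}
We prove the following by induction on $k$. The proposition is the case of large $k$ and no cochains.

\smallskip
$P(k)$: Let $G_\phi=\sum_je^{q_j}f_j+\sum_le^{\tilde q_l}A_{l,\phi}$, where all exponents lie in $Q$ and have degree $<k$, the $f_j$ are blocks of level $<k$, and the $A_l$ are $k$-cochains. If some $G_\phi$ is $k$-flat on some sector, then $\hat G:=\sum e^{q_j}\hat f_j+\sum e^{\tilde q_l}\hat A_l=0$.

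\smallskip
For $k=1$ there are no blocks and the exponents vanish. So $\hat G$ is the asymptotic expansion of a flat function, and is $0$.

Assume $P(k)$, and let $G$ be as in $P(k+1)$. The differences $G_\phi-G_{\phi'}$ are $(k+1)$-flat on overlaps. Using ($\dagger$) and moving $\phi$ in small steps, we find that $G_\phi$ is $(k+1)$-flat about $\phi$ for every $\phi$. Take $\phi=\pi/(2k)$, insert the representations of the blocks of level $k$, and sort the terms by the coefficient of $s^k$ in the exponent. Since $\Re s^k=0$ on the ray $\phi$, multiplying a $k$-flat function by $e^q$, $\deg q\le k$, leaves it $k$-flat close enough to this ray. So a finite sum
\[\sum_ce^{cs^k}G^c\]
is $k$-flat about $\phi$, where each $G^c$ has the form considered in $P(k)$.

Let $c$ be the largest index. On a narrow sector slightly below $\phi$ we have $\Re s^k\ge\text{const}\cdot|s|^k$, so $e^{(c'-c)s^k}G^{c'}$ is $k$-flat there for $c'<c$. Hence $G^c$ is $k$-flat there, and by ($\dagger$) it is $k$-flat about $\phi$. So is $e^{cs^k}G^c$, on a narrower sector. Remove this term and repeat. Thus every $G^c$ is $k$-flat about $\phi$, and $P(k)$ gives $\hat G^c=0$. Therefore $\hat G=0$.
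\end{proof}

\subsection{The basic integrals}
Let $V$ be strong, $r\in\QQ$, $\ell\in\NN$ and $\ep=\pm1$. Put $\psi_{+1}=\pi$ and $\psi_{-1}=0$. A \emph{basic integral} is a function $\Phi(u,x)$ of one of the two types
\begin{align*}
&\int_0^1\sigma^r\log^\ell\sigma\;V(u,\sigma^{1/p})\,e^{\ep x\sigma}d\sigma\qquad(r\ge0),\tag{I}\\
&\int_1^\infty\sigma^r\log^\ell\sigma\;V(u,\sigma^{-1/p})\,e^{\ep x\sigma}d\sigma.\tag{II}
\end{align*}
In (II) the path follows the unit circle from $1$ to the argument $\psi_\ep-\arg x$, and then goes radially to infinity. Both types are holomorphic for $u$ near the unit polydisc and $x$ on the Riemann surface of the logarithm, and are $e^{O(|x|)}$ on sectors. We call the factor in front of $e^{\ep x\sigma}$ the \emph{amplitude}.

At a finite endpoint $\sigma_0\in\{0,1\}$, expand the amplitude and integrate it term by term against $e^{\ep x(\sigma-\sigma_0)}$ along the ray $\arg(\sigma-\sigma_0)=\psi_\ep-\arg x$. Change the sign if $\sigma_0$ is the upper endpoint. Call the result $\hat\Phi_{\sigma_0}(u,x)$, and put $\hat\Phi_0=0$ in type (II). These are formal series in decreasing rational powers of $x$, polynomial in $\log x$, with coefficients holomorphic in $u$. The partial derivatives of $\Phi$ are again basic integrals. Termwise differentiation shows that the map $\Phi\mapsto\hat\Phi_0+e^{\ep x}\hat\Phi_1$ commutes with partial derivatives.

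\begin{Lemma}\label{Lblock}
Let $u(s)$ and $x(s)$ be convergent real Laurent series in $1/s$, with $u(\infty)\in[-1,1]^N$ and $x(s)\sim cs^k$, $c>0$. Suppose that $k\ge1$ is a multiple of $p$ and of the denominator of $r$. Then $\Phi(u(s),x(s))$ is a block of level $k$ with expansion $(\hat\Phi_0+e^{\ep x}\hat\Phi_1)(u(s),x(s))$.
\end{Lemma}

\begin{proof}
Fix a small $\rho>0$. For an endpoint $\sigma_0$, let $A_\phi(s)$ be the integral of the amplitude against $e^{\ep x(s)(\sigma-\sigma_0)}$ along the segment of length $\rho$ that leaves $\sigma_0$ in the direction $\psi_\ep-k\phi$. By Watson's lemma, $A_\phi\sim\pm\hat\Phi_{\sigma_0}$ on $|\arg s-\phi|<\pi/(8k)$. On an overlap, $A_\phi-A_{\phi'}$ is an integral over an arc $|\sigma-\sigma_0|=\rho$ on which the exponential is $k$-flat. So $(A_\phi)$ is a $k$-cochain.

For $\phi=\pi/(2k)$ the segments end at $\sigma_0+\ep i\rho$. Deform the path of $\Phi$ into these segments together with $[0,1]+\ep i\rho$ in type (I), or $1+\ep i[\rho,\infty)$ in type (II). The last piece gives a $k$-flat contribution near the ray $\phi$. Finally, $e^{\ep x(s)}$ is $e^q$, $q\in Q$, times a convergent series.
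\end{proof}

\section{Proof of Theorem \ref{Tneg}}\label{Sneg}

Let $\mathfrak B$ be the separable Banach space of functions $\varphi(u)=\sum c_n(1-u^2)^n$ with $c_n\in\RR$ and $\sum|c_n|(3/2)^n<\infty$. The even polynomials are dense in $\mathfrak B$, and $\mathfrak B$ contains $\varphi_*=(1+u^2)^{-1}=\sum2^{-n-1}(1-u^2)^n$.

For $\varphi\in\mathfrak B$ with Taylor series $\sum\varphi_{2n}u^{2n}$ at $0$, put
\[a(\varphi)=\sum_{n\ge0}\varphi_{2n}\,(2n-1)!!\,(-2\omega)^{-n}.\]
Let $b(\varphi)$ be the asymptotic series of $\int_0^1\varphi\, e^{\lambda(u^2-1)}du$ for real $\lambda\to+\infty$, evaluated at $\lambda=\omega$. In particular $S:=b(1)=\sum_{n\ge0}(2n-1)!!\,(2\omega)^{-n-1}$. Given a Gaussian functional $J$, put
\[D=J(1)-e^\omega S,\qquad T(\varphi)=J(\varphi)-a(\varphi)D-e^\omega b(\varphi).\]
Then $T:\mathfrak B\to\No$ is linear and $T(1)=0$. By \eqref{J1},
\[(2n+1)J(u^{2n})+2\omega J(u^{2n+2})=e^\omega .\]
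The map $e^\omega b$ satisfies the same recursion, and $a$ satisfies it with right side $0$. So $T$ vanishes on the even polynomials.

On the other hand, $a(\varphi_*)=2\omega S$ by inspection, and $b(\varphi_*)=\omega S^2$ by \eqref{gauss} for real $\lambda$. Hence \eqref{J2} gives
\[e^\omega T(\varphi_*)=\omega(D+e^\omega S)^2+\frac\pi4-2\omega SDe^\omega-\omega S^2e^{2\omega}=\omega D^2+\frac\pi4>0 .\]
Let $\fm$ be the greatest leader of $T(\varphi_*)$. The coefficient of $\fm$ in $T(\varphi)$ is a nonzero linear functional on $\mathfrak B$ that vanishes on a dense subspace, so it is discontinuous. By Pettis's theorem \cite[9.10]{Ke} it is not Baire measurable. Since $\mathfrak B$ and $\RR$ have homeomorphic dense $G_\delta$ subsets, we obtain a set of reals without the Baire property, definable from $J$ and a real. This proves i.

By Solovay \cite{So} and Shelah \cite{Sh}, $\mathrm{ZF}+\mathrm{DC}$ is consistent with every set of reals having the Baire property, and ZFC is consistent with this property for every set definable from reals and ordinals. The class theories are conservative over these set theories, so ii and iii follow. \qed

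\section{Proof of Theorem \ref{Tpos}}\label{Spos}

\subsection{The functional $L$}
We first give a meaning to $\int h(t)e^tdt$. Let $h$ be constructible on $\No$ and integrable on bounded intervals. Prepare $h$, and let $Z$ be the finite set of endpoints and centers of the cells. Fix $w\in\No$. Each of the two ends of the galaxy of $w$ lies in a single cell. Put $t=w+s$ in \eqref{term} and expand in the infinitesimals that occur. We obtain a real $R_0$ such that
\begin{equation}\label{tails}
h(w+s)=\sum_\fm h^\pm_\fm(s)\,\fm\qquad\text{for }\pm s\in(R_0,\infty)^*.
\end{equation}
Each $h_\fm^\pm$ is a polynomial in $\log(\pm s)$ whose coefficients are Puiseux series at infinity, convergent for $|s|>R_0$. If $\tau$ is infinite on the galaxy, then $s$ enters only through the infinitesimal $s/\tau(w)$, and the $h_\fm^\pm$ are polynomials. If the galaxy misses $Z$, one polynomial expansion holds for all finite $s$.

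Over a compact real interval, these expansions are finite combinations of Taylor series of analytic functions of $s$ and of finitely many infinitesimals. By transfer, the constructible integral of $h(w+s)e^s$ over such a range is therefore computed term by term.

For real $R>R_0$, let $\gamma_R$ be the upper half-circle from $R$ to $-R$, followed by the real axis to $-\infty$. Continue $h_\fm^+$ analytically along $\gamma_R$, and put
\[T^-(-R)=\sum_\fm\fm\int_{-\infty}^{-R}h_\fm^-(s)e^sds,\qquad T^+(R)=\sum_\fm\fm\int_{\gamma_R}h^+_\fm(s)e^sds .\]

\begin{Definition}\label{DL}
The \emph{contribution} of the galaxy of $w$ is
\[e^w\Big(T^-(-R)+\int_{-R}^Rh(w+s)e^sds+T^+(R)\Big),\]
and $L(h)$ is the sum of the contributions of all galaxies.
\end{Definition}

The middle integrand is constructible, because $R$ is real. The $T^\pm$ are series with analytic coefficients and have derivatives $\mp h(w+s)e^s$. So the cut-off points $\pm R$ can be replaced by any others in $\pm(R_0,\infty)^*$. If $w$ is replaced by $w+d$ with $d$ finite, then $T^\pm(s)$ is replaced by $e^{-d}T^\pm(s+d)$. For real $d$ this is Cauchy's theorem, and for infinitesimal $d$ it is the Taylor expansion in $d$ of the real identity. So the contribution depends only on $h$ and the galaxy. By Cauchy's theorem it vanishes when the galaxy misses $Z$. Hence $L(h)$ is a finite sum, and $L$ is $\No[i]$-linear.

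Write $\|h\|=\int|\Re h|+\int|\Im h|$. In one variable, o-minimality shows that the absolute value of a $\No$-valued constructible function is constructible.

\begin{Lemma}\label{LL}
\begin{enumerate}[(a)]
\item $L(h(\cdot-c))=e^cL(h)$ for $c\in\No$.
\item If $h$ vanishes outside an interval $[w,w+R]$ with $R$ real, then $L(h)=e^w\int_0^Rh(w+s)e^sds$.
\item If $H$ is constructible and continuous on $[a,b]$, then $L((H'+H)1_{[a,b]})=H(b)e^b-H(a)e^a$.
\item If $h\ge0$ has bounded support and is not almost everywhere $0$, then $\Re L(h)>0$ and $\Im L(h)\prec\Re L(h)$.
\item If $h$ vanishes outside $[-B,B]$, then $|L(h)|\le2e^B\|h\|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (a) and (b) are immediate. In (c), we have $T^\pm(s)=\mp H(w+s)e^s$ at each end of a galaxy that lies in $[a,b]$. These terms cancel against the middle integral, leaving the boundary terms at $a$ and $b$.

(d) Add to $Z$ the boundary points of $\{h=0\}$ and of $\{2h'+h>0\}$. Choose points $w_1<\dots<w_n$, one in each galaxy that meets $Z$, and take $R$ large. By (b), each interval $[w_j-R,w_j+R]$ contributes a surreal number, which is positive unless $h$ vanishes almost everywhere on it.

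On $[w_j+R,w_{j+1}-R]$, either $h=0$ or $h>0$ throughout. Suppose $h>0$. Let $\fm_0$ and $\fm_1$ be the greatest leaders in \eqref{tails} at the left and right ends of this interval. The logarithmic derivative of $h^+_{\fm_0}$ tends to $0$. So $2h'+h>0$ somewhere on the interval, and hence everywhere on it. Thus $he^{t/2}$ increases, which gives $\fm_0e^{w_j}\prec\fm_1e^{w_{j+1}}$. The interval contributes
\[e^{w_j}T^+(R)+e^{w_{j+1}}T^-(-R)=\fm_1e^{w_{j+1}}\Big(\int_{-\infty}^{-R}h^-_{\fm_1}(s)e^sds+\text{an infinitesimal}\Big),\]
where $T^+$ is taken at $w_j$ and $T^-$ at $w_{j+1}$. The real integral is positive. Adding the pieces proves (d).

(e) If $h\ge0$, put $H(t)=\int_{-B}^th$. By (c), $L(h)=e^B\|h\|-L(H1_{[-B,B]})$. Applying (d) to $H1_{[-B,B]}$ and to $h$ gives the bound. In general, split $h$ into four such parts.
\end{proof}

\subsection{Laplace functions}
A \emph{Laplace function} on $\No$ is a function $G(y)=L(h(y,\cdot))$, where $h$ is constructible on $\No^2$ and each $h(y,\cdot)$ is integrable with bounded support.

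Let $\Phi$ be a basic integral, and let $u\in[-1,1]^N$ and $x\ge1$ be surreal. If $x$ is finite, define $\Phi^*(u,x)$ by Taylor expansion. If $x$ is infinite, put
\[\Phi^*(u,x)=\hat\Phi_0(u,x)+e^{\ep x}\hat\Phi_1(u,x).\]

\begin{Lemma}\label{Lrep}
Let $G$ be a Laplace function. Then $\No$ is a finite union of points and of intervals on which
\begin{equation}\label{rep}
G(y)=\sum_jA_j(y)\,e^{\theta_j(y)}\,\Phi_j^*(u_j(y),x_j(y)).
\end{equation}
Here the sum is finite, $A_j$ is constructible, $\theta_j,u_j,x_j$ are subanalytic, and $\Phi_j$ is a basic integral or the constant $1$.
\end{Lemma}

\begin{proof}
Let $\varphi(u,\sigma)$ be the amplitude of a basic integral $\Phi$, extended by $0$ outside $(0,1)$ in type (I) and outside $\sigma>1$ in type (II). We claim that
\begin{equation}\label{Lbasic}
L\big(\varphi(u,\ep t/x)\big)=x\,\Phi^*(u,x).
\end{equation}
If $x$ is finite, only the galaxy of $0$ contributes. In the variable $\sigma=\ep t/x$, the path in Definition \ref{DL} deforms into the path of $\Phi$. So the contribution is the Taylor series of $x\Phi$ at the standard part of $(u,x)$. If $x$ is infinite, only the galaxies of the points $\ep x\sigma_0$ contribute, where $\sigma_0$ is a finite endpoint. On such a galaxy, \eqref{tails} is the expansion of the amplitude at $\sigma_0$, and Definition \ref{DL} integrates it term by term along $\arg(\sigma-\sigma_0)=\psi_\ep$. This gives $xe^{\ep x\sigma_0}\hat\Phi_{\sigma_0}$, and proves \eqref{Lbasic}.

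Now prepare $h(y,t)$ in $t$, and cut the cells at $\tau=1$. By Lemma \ref{LL}(b), a cell with $\tau<1$ contributes $e^{\theta(y)}$ times a constructible function of $y$. So consider a term \eqref{term} with $a\ge1$. Append $(a/b)^{1/p}$, which is the product of the last two arguments of $U$, to $u$. Then $U$ splits into a strong series in $(u,(a/\tau)^{1/p})$ and a strong series in $(u,(\tau/b)^{1/p})$. Separating finitely many powers of $\tau$ from the second, we are left with constructible multiples of functions of the two forms
\[f_1=\tau^r\log^\ell\tau\;U(u,(\tau/b)^{1/p})\quad(r\ge0),\qquad f_2=\tau^r\log^\ell\tau\;U(u,(a/\tau)^{1/p}).\]
Write $1_{(a,b)}=1_{(0,b)}-1_{(0,a)}$ for $f_1$, and $1_{(a,b)}=1_{(a,\On)}-1_{(b,\On)}$ for $f_2$. Put $\tau=x\sigma$, with $x=a$ or $x=b$, and append $(x/b)^{1/p}$ or $(a/x)^{1/p}$ to $u$. Each piece becomes a sum of constructible multiples of amplitudes $\varphi(u,\tau/x)$. Apply \eqref{Lbasic} and Lemma \ref{LL}(a).
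\end{proof}

\subsection{Crossing the gaps}

\begin{Proposition}\label{Pconst}
Suppose that a Laplace function $G$ has derivative $0$ at all but finitely many points of an interval. Then the interval is a finite union of points and of intervals on each of which $G$ is constant.
\end{Proposition}

\begin{proof}
We may assume that \eqref{rep} and $G'=0$ hold throughout. Let $\Theta$ consist of $0$, the $\theta_j$, and the $\theta_j+\ep_jx_j$ for basic $\Phi_j$. Prepare, in the variable $y$, the functions $A_j,\theta_j,u_j,x_j$ and the derivatives $(\theta-\tilde\theta)'$ for $\theta,\tilde\theta\in\Theta$. We may assume that the interval is a single cell $\alpha<z<\beta$, where $z=\pm(y-y_0)$.

\smallskip\emph{Step 1: $G$ is constant on each Archimedean class of $z$.}
Let $z_1\asymp z_2$ lie in the cell, and put $z=z_1+(z_2-z_1)s$. All the prepared functions belong to $\cH([0,1])$. If $x_j$ is finite, so does $\Phi_j^*(u_j,x_j)$. If $x_j$ is infinite, so do $\hat\Phi_{j,0}(u_j,x_j)$ and $\hat\Phi_{j,1}(u_j,x_j)$. Hence $G$ has the form of Lemma \ref{Lind}, and $G(z_1)=G(z_2)$.

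\smallskip\emph{Step 2: reduction to one gap.}
Mark the Archimedean classes of $\alpha$ and $\beta$, when these are nonzero numbers, and one further class that meets the cell. For each of the functions $x_j$ and $z(\theta-\tilde\theta)'$ whose prepared form $cz^rU$ has $r\ne0$, also mark the class of $|c|^{-1/r}$ if it meets the cell. The rest of the cell is a finite union of \emph{annuli} $\rho_1\prec z\prec\rho_2$, where $\rho_1=0$ or $\rho_2=\On$ may occur. On an annulus, each $x_j$ and each $z(\theta-\tilde\theta)'$ is either finite throughout or infinite throughout. It suffices to prove the following: if $G=C$ on a marked class, then $G=C$ on each adjacent annulus.

Put $z=\rho_1s^P$ or $z=\rho_2s^{-P}$, according to the side on which the marked class lies, where $P$ is a highly divisible positive integer. The annulus becomes $1\prec s\prec1/\delta$, with $\delta\ge0$ infinitesimal, and $G=C$ on $(R,\infty)^*$ for a large real $R$. On both of these ranges, each nonzero prepared subanalytic function is given by one expression
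\begin{equation}\label{form}
c\,s^r\,U(\xi,1/s,\delta s),\qquad r\in\ZZ .
\end{equation}
Here $\xi$ is a tuple of infinitesimal constants, and $U$ is a convergent power series with $U(0)>0$.

If \eqref{form} is finite on the annulus, then either $r\le0$ and $c$ is finite, or $r>0$, $\delta>0$ and $c\delta^{-r}$ is finite. So, after enlarging $\xi$,
\begin{itemize}
\item[($*$)] a function \eqref{form} that is finite on the annulus is a convergent power series in $(\xi,1/s,\delta s)$.
\end{itemize}

Let $\cR\subset\FF((\fM))$ be the ring of finite sums of terms $c\,s^r\log^\ell s\;W(\xi,1/s,\delta s)$, with $c\in\No[i]$, $r\in\ZZ$ and $W$ a formal power series over $\CC$. An element of $\cR$ can be rearranged uniquely as $\sum b_{n,\ell}\,s^n\log^\ell s$ with $b_{n,\ell}\in\No[i]$. By Neumann's lemma this sum can be evaluated at every point of the annulus, and the result is that of substituting in the series $W$. So evaluation there is a well-defined ring homomorphism. Call an element of $\cR$ \emph{convergent} if its coefficients in $\FF$ converge beyond a common radius. It then also lies in $\cH((R,\infty))$ for large $R$. Each prepared function is represented on both ranges by the same convergent element.

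Write $x_j$ in the form \eqref{form}. Since $x_j\ge1$, there are three cases.
\begin{enumerate}[(A)]
\item $c\asymp1$ and $r=0$. By ($*$), $\Phi_j^*(u_j,x_j)$ is a convergent element of $\cR$.
\item $c$ is infinite. Then $x_j$ is infinite on both ranges. By ($*$), $x_j^{-1/p}$ is a convergent power series, which we may take to vanish when $\xi=0$ and $\delta s=0$. So $\hat\Phi_{j,0}(u_j,x_j)$ and $\hat\Phi_{j,1}(u_j,x_j)$ are convergent elements of $\cR$, valid on both ranges.
\item $c\asymp1$ and $r>0$. Then $x_j$ is finite on $(R,\infty)^*$ and infinite on the annulus. Again $\hat\Phi_{j,0}(u_j,x_j)$ and $\hat\Phi_{j,1}(u_j,x_j)$ lie in $\cR$, but they need not be convergent.
\end{enumerate}
Absorb the factors in cases (A) and (B) into the $A_j$, splitting the term in two in case (B). On both ranges we now have
\[G-C=\sum_jA_je^{\theta_j}\Phi_j^*(u_j,x_j),\]
where $A_j\in\cR$ is convergent, $\theta_j\in\Theta$, and each $\Phi_j$ is $1$ or falls under (C). Replace $\Phi_j^*$ by $\hat\Phi_{j,0}+e^{\ep_jx_j}\hat\Phi_{j,1}$ and collect terms. This defines $B_\theta\in\cR$ such that
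\begin{equation}\label{ann}
G-C=\sum_{\theta\in\Theta}B_\theta\,e^\theta\quad\text{on the annulus.}
\end{equation}

\emph{Step 3: from the finite range to the annulus.}
Each $\theta\in\Theta$ is a sum of real multiples of products $\fm s^n$. Write $\theta=\kappa_\theta+q_\theta+\iota_\theta$, where $\kappa_\theta$ collects the terms with $\fm\succ1$ and $n\ne0$, and $q_\theta\in Q$ collects those with $\fm=1$ and $n>0$. The remainder $\iota_\theta$ is the sum of a surreal constant, a power series in $1/s$ and an infinitesimal series. So $e^{\iota_\theta}$ is a unit of $\FF((\fM))$ with convergent coefficients. We claim that for every pair $(\kappa,q)$,
\begin{equation}\label{claim}
\sum_{\theta:\ \kappa_\theta=\kappa,\ q_\theta=q}B_\theta\,e^{\iota_\theta}=0\quad\text{in }\FF((\fM)).
\end{equation}

Distinct $\kappa_\theta$ have nonconstant differences, and $G=C$ on $(R,\infty)^*$. By Lemma \ref{Lind}, for each $\kappa$,
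\begin{equation}\label{real}
\sum_{j:\ \kappa_{\theta_j}=\kappa}A_j\,e^{q_{\theta_j}}e^{\iota_{\theta_j}}\,\Phi_j^*(u_j,x_j)=0\quad\text{in }\cH((R,\infty)).
\end{equation}
In case (C), no infinite leader occurs in $u_j$ or $x_j$. In particular $\theta_j$ and $\theta_j+\ep_jx_j$ have the same $\kappa$. Let $u_j^0(s)$ and $x_j^0(s)$ be the coefficients of the leader $1$. Then $\Phi_j^*(u_j,x_j)$ is the Taylor series of $\Phi_j$ at $(u_j^0,x_j^0)$, evaluated at the infinitesimal series $u_j-u_j^0$ and $x_j-x_j^0$. By Neumann's lemma and Lemma \ref{Lblock}, the coefficient of each leader in \eqref{real} is a finite sum of blocks multiplied by exponentials $e^q$. By Proposition \ref{Plat}, the equation remains true when every derivative of $\Phi_j$ at $(u^0_j,x^0_j)$ is replaced by its expansion. Expansion commutes with derivatives, so this turns the Taylor series of $\Phi_j$ into that of $\hat\Phi_{j,0}+e^{\ep_jx}\hat\Phi_{j,1}$. The coefficient of $e^q$ in the resulting equation is \eqref{claim}.

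It remains to evaluate \eqref{claim} on the annulus. Let $\theta$ and $\tilde\theta$ have the same pair $(\kappa,q)$. Then $s(\theta-\tilde\theta)'=s(\iota_\theta-\iota_{\tilde\theta})'$, with derivatives now taken in $s$. This series has no infinite leader, and its coefficient of the leader $1$ is $O(1/s)$. If it is nonzero, then in its form \eqref{form} either $c\prec1$, or $c\asymp1$ and $r<0$. So it is finite for all sufficiently small infinite $s$. By the choice of the marked classes, it is finite on the whole annulus. By ($*$) it equals a convergent series $\sum W_{\nu,m,n}\,\xi^\nu s^{-m}(\delta s)^n$. No logarithm occurs in $\theta-\tilde\theta$, so
\[\theta-\tilde\theta=\text{const}+\sum_{m\ne n}\frac{W_{\nu,m,n}}{n-m}\,\xi^\nu s^{-m}(\delta s)^n .\]
Hence $e^{\iota_\theta-\iota_{\tilde\theta}}$ lies in $\cR$, and its value on the annulus is $e^{\theta-\tilde\theta}$. Fix one $\tilde\theta$ occurring in \eqref{claim}, multiply by $e^{-\iota_{\tilde\theta}}$, and evaluate. We find that the terms of \eqref{ann} that belong to $(\kappa,q)$ sum to $0$. So $G=C$ on the annulus.
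\end{proof}

\subsection{The integral}
A \emph{kernel} on $\No^n$ is an integrable constructible function $h(x,t)$ on $\No^n\times\No$ that vanishes for $|t|>B$, for some surreal $B$.

\begin{Definition}\label{DI}
$\cL_n$ consists of the functions $F$ such that $F(x)=L(h(x,\cdot))$ almost everywhere for some kernel $h$. For such $F$,
\[I^+(F)=L\Big(\int h(x,\cdot)\,dx\Big).\]
\end{Definition}

\begin{Proposition}\label{Pext}
$I^+(F)$ depends only on $F$, and not on the kernel.
\end{Proposition}

\begin{proof}
First let $n=1$, and put $h_y(t)=\int_{x<y}h(x,t)dx$. For real parameters, the map $y\mapsto h_y$ is continuous for $\|\cdot\|$, and tends to $0$ and to $\int h\,dx$ at the two ends of the line. By Lebesgue's differentiation theorem for $L^1$-valued functions, it has derivative $h(y,\cdot)$ for almost all $y$. These statements are first-order. Indeed, the norm of a constructible function of $t$ is definable uniformly in parameters, because the function has a constructible primitive and boundedly many changes of sign. By o-minimality, the number of exceptional $y$ is finite and uniformly bounded. So the statements transfer to $\No$.

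By Lemma \ref{LL}(e), the Laplace function $G(y)=L(h_y)$ is continuous, has limits $0$ and $L(\int h\,dx)$ at the two ends, and satisfies
\begin{equation}\label{FTC}
G'(y)=L(h(y,\cdot))\quad\text{off a finite set.}
\end{equation}
If $L(h(y,\cdot))=0$ almost everywhere, then $G$ is constant, by Proposition \ref{Pconst} and continuity. Hence $L(\int h\,dx)=0$.

For general $n$, suppose that $L(h(x,\cdot))=0$ almost everywhere. For almost all $x'\in\No^{n-1}$, the case $n=1$ applies to $h(x',\cdot,\cdot)$. So the kernel $\int h\,dx_n$ on $\No^{n-1}$ again represents $0$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpos}]
Linearity and closure under restriction are clear. Parts (b) and (d) follow by applying Fubini's theorem and the change of variables formula for constructible functions to the kernel. The first half of (e) is \eqref{FTC}. For the second half, apply Proposition \ref{Pconst} to $G(y)-I^+(F1_{[a,y]})$, which is continuous and agrees with a Laplace function off a finite set.

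The function $\chi(t)=e^{-t}1_{[0,1]}(t)$ is subanalytic, and $L(\chi)=1$. By Lemma \ref{LL}(a), $f(x)\chi(t-g(x))$ is a kernel for $fe^g$. Thus $\cE_n\subseteq\cL_n$ and
\begin{equation}\label{push}
I^+(fe^g)=L\Big(\int f(x)\,\chi(\cdot-g(x))\,dx\Big).
\end{equation}
Taking $g=0$ gives property i, and Lemma \ref{LL}(d) gives (f).

Let $h$ and $k$ be integrable constructible functions on $\No$ with bounded support. Then $k(y)h(t-y)$ is a kernel for $L(h)\,k(y)e^y$, so $L(k*h)=L(h)\,I^+(ke^y)$. Apply this to $k*\chi=\chi*k$ in both orders. Since $I^+(\chi e^y)=1$, we obtain
\begin{equation}\label{conv}
I^+(ke^y)=L(k),\qquad\text{and hence}\qquad L(k*h)=L(k)L(h).
\end{equation}
So convolving kernels for $F$ and $G$ in the variable $t$ gives a kernel for $F(x)G(y)$, and (c) follows.

Properties ii, iii and iv are cases of (e), (d) and (b). In v, the integral is $L(f(-t)1_{[-x,-1]})$. For infinite $x$, the galaxy of $0$ contributes the real integral, and the galaxy of $-x$ contributes a number $\prec e^{-x/2}$. This proves (a).
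\end{proof}

\subsection{Some examples}
Write $\int_a^bF=I^+(F1_{[a,b]})$. Then $\int_0^\omega e^tdt=e^\omega-1$. By \eqref{conv} and Definition \ref{DL}, for rational $\alpha>0$ and infinite $x$,
\begin{align}
\int_0^xt^{\alpha-1}e^tdt&=x^{\alpha-1}e^x\sum_{n\ge0}\frac{(1-\alpha)\cdots(n-\alpha)}{x^n}+e^{i\pi\alpha}\Gamma(\alpha),\label{gamma}\\
\int_1^\omega\frac{e^t}t\,dt&=e^\omega\sum_{n\ge0}\frac{n!}{\omega^{n+1}}-\mathrm{Ei}(1)+i\pi .\notag
\end{align}
The real part of the second value is the one conjectured by Conway and Kruskal and obtained in \cite{CEF}. Taking $\alpha=\frac12$ in \eqref{gamma} gives $\int_0^1e^{\omega u^2}du=e^\omega S+\frac i2\sqrt{\pi/\omega}$, in agreement with $\omega D^2=-\pi/4$. The decaying Gaussian has a surreal value:
\[\int_{-\omega}^\omega e^{-t^2}dt=\sqrt\pi-e^{-\omega^2}\sum_{n\ge0}\frac{(-1)^n(2n-1)!!}{2^n\,\omega^{2n+1}} .\]

\section{Proof of Theorem \ref{Tuniq}}\label{Suniq}

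Assume that every set of reals has the Baire property. Let $T$ be an $\RR$-linear map from a separable Banach space into $\No[i]$. By Pettis's theorem, the coefficient of each leader in $T(v)$ is continuous in $v$. This has two consequences.
\begin{enumerate}[(T1)]
\item If $T$ vanishes on a dense subspace, then $T=0$. If $T(v)\preceq x$ on a dense subspace, then $T(v)\preceq x$ for all $v$.
\item There is no sequence with $0\ne T(v_1)\prec T(v_2)\prec\cdots$.
\end{enumerate}
For (T2), let $\fm_n$ be the greatest leader of $T(v_n)$. By the Baire category theorem, there is a $v$ such that every $\fm_n$ occurs in $T(v)$. But a normal form contains no infinite increasing sequence of leaders.

We apply these facts to the Banach spaces of power series with $\sum|U_\nu|\rho^{|\nu|}<\infty$, where $\rho>1$. Polynomials are dense in each of them, and every strong series lies in one.

\subsection{Reduction to one variable}
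Let $I$ be an integral. For integrable constructible $h$ with bounded support, put $\Lambda(h)=I(he^t)$. By iii, $\Lambda(h(\cdot-c))=e^c\Lambda(h)$. Integrate $h(y)k(t-y)e^t$ and $f(x)\chi(t-g(x))e^t$ in both orders, using i and iv. This gives
\[\Lambda(h*k)=\Lambda(h)\Lambda(k),\qquad I(fe^g)=\Lambda\Big(\int f(x)\chi(\cdot-g(x))\,dx\Big).\]
So it suffices to show that $\Lambda$ is $L$ or $\bar L$, where $\bar L(h)=\overline{L(\bar h)}$. These two differ, by \eqref{gamma}.

\subsection{Reduction to monomials}
Put $\Delta=\Lambda-L$. By i and ii, $\Delta$ vanishes on functions supported in an interval of finite length, and on the functions $(H'+H)1_{[a,b]}$ of Lemma \ref{LL}(c). Write $\Delta^\ep(f;a,b)=\Delta(f(\ep t)1_{a<\ep t<b})$. Let $\cV$ be the real span of the functions $\tau^r\log^\ell\tau$, $r\in\QQ$, $\ell\in\NN$. For $f\in\cV$ and $0<a<b$,
\begin{equation}\label{der}
\Delta^\ep(f';a,b)=-\ep\,\Delta^\ep(f;a,b).
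\end{equation}

Let $f=\tau^r\log^\ell\tau$, and let $a$ be infinite. For every $n$, the function $a^nf^{(n)}$ has the form $\sum_{j\le\ell}\tau^r\log^j\tau\;U_j(a/\tau)$ with real polynomials $U_j$. So the linear map
\[(U_0,\dots,U_\ell)\mapsto\Delta^\ep\Big(\sum_j\tau^r\log^j\tau\;U_j(a/\tau);a,b\Big)\]
takes the values $\pm a^n\Delta^\ep(f;a,b)$ for all $n$. By (T2), $\Delta^\ep(f;a,b)=0$.

Consequently, for $f\in\cV$, the number $d^\ep(f)=\Delta^\ep(f;a,b)$ is the same for all finite $a>0$ and all infinite $b$. Property v gives $d^-=0$. A prepared term \eqref{term} with polynomial $U$ is a $\No[i]$-combination of elements of $\cV$, and the part $\tau<1$ of a cell can be ignored. So (T1) shows that
\begin{equation}\label{left}
\Delta\text{ vanishes on prepared terms with }\ep=-1,\qquad\text{and }\Delta=0\text{ if }d^+=0 .
\end{equation}
The same reasoning applies to any $\No[i]$-combination of such differences $\Delta$.

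\subsection{Computing $d^+$}
Let $p_\alpha(\tau)=\tau^{\alpha-1}/\Gamma(\alpha)$. Let $\alpha,\beta>0$ be rational with $\alpha+\beta\notin\ZZ$. Let $x$ be infinite and larger than all $|d^+(f)|$, $f\in\cV$. Put
\[h=\partial_\alpha^mp_\alpha(t)\,1_{(0,x)},\qquad k=\partial_\beta^np_\beta(-t)\,1_{(-2x,0)} .\]
Since $\Delta(k)=0$, multiplicativity gives $\Delta(h*k)=d^+(\partial_\alpha^mp_\alpha)L(k)$. As $x\to\On$, $L(k)$ tends to $\partial_\beta^n\int_0^\infty p_\beta\, e^{-\tau}d\tau$, which is $1$ for $n=0$ and $0$ for $n>0$.

We now compute $\Delta(h*k)$ directly. We have $h*k=\partial_\alpha^m\partial_\beta^n\big(x^{\alpha+\beta-1}w(t/x)\big)$, where $w$ is the real convolution obtained for $x=1$ and $m=n=0$. It is supported in $[-2,1]$.

On $(-2,0)$, prepare $w$ and its derivatives in $\alpha,\beta$ over $\RR$, and rescale by $x$. Terms with $\ep=-1$ contribute nothing to $\Delta$. A term with $\ep=1$ has center $\theta x$, with $\theta<0$ real. By (T1), it contributes nothing if its cell stays away from the center, and a number $\preceq x^Ne^{\theta x}$ for a fixed $N$ otherwise. So the contribution of $t<0$ tends to $0$ as $x\to\On$.

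For $0<\sigma<1$,
\[w(\sigma)=\int_\sigma^1p_\alpha(v)p_\beta(v-\sigma)\,dv=\frac{\sin\pi\alpha}{\sin\pi(\alpha+\beta)}\,p_{\alpha+\beta}(\sigma)+w_1(\sigma),\]
where $w_1$ is analytic in $(\alpha,\beta,\sigma)$ for $|\sigma|<1$. When $\alpha+\beta<1$, this follows from $\int_\sigma^1=\int_\sigma^\infty-\int_1^\infty$ and Euler's beta integral. The general case follows by analytic continuation. The function $w_1$ and its derivatives in $\alpha,\beta$ are constructible on $(0,1)$ and analytic on $[0,1)$. So they can be prepared on short intervals centered at their right endpoints, and by \eqref{left} they contribute nothing. Letting $x\to\On$, we obtain
\[d^+\Big(\partial_\alpha^m\partial_\beta^n\,\frac{\sin\pi\alpha}{\sin\pi(\alpha+\beta)}\,p_{\alpha+\beta}\Big)=\begin{cases}d^+(\partial_\alpha^mp_\alpha)&n=0,\\0&n>0.\end{cases}\]
In terms of the formal series $D_\alpha(X)=\sum_md^+(\partial_\alpha^mp_\alpha)X^m/m!$, this says
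\[D_\alpha(X)=\sin\pi(\alpha+X)\cdot\frac{D_{\alpha+\beta}(X+Y)}{\sin\pi(\alpha+\beta+X+Y)} .\]
The left side does not involve $Y$ or $\beta$. So the fraction is a constant $c\in\No[i]$, which does not depend on $\beta$. Any two admissible values of $\alpha+\beta$ can be reached from the same small $\alpha$, so $c$ is the same in all cases. Thus
\[d^+(\partial_\alpha^mp_\alpha)=c\,\partial_\alpha^m\sin\pi\alpha\qquad\text{for all rational }\alpha>0\text{ and all }m .\]
By \eqref{der}, the number $c$ determines $d^+$ on all of $\cV$.

\subsection{Conclusion}
The difference $\bar L-L$ has $c=-2i$, by \eqref{gamma}. So for a suitable $\lambda\in\No[i]$, the combination $\Delta-\lambda(\bar L-L)$ has $d^+=0$, and it vanishes by \eqref{left}. That is, $\Lambda=(1-\lambda)L+\lambda\bar L$. Choose $h$ with $L(h)\ne\bar L(h)$. All three functionals are multiplicative, so
\[0=\Lambda(h*h)-\Lambda(h)^2=\lambda(1-\lambda)\big(L(h)-\bar L(h)\big)^2 .\]
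Hence $\lambda$ is $0$ or $1$. The last sentence of the theorem follows from \cite{Sh}, as in \S\ref{Sneg}. \qed

\section{Logical issues}\label{Slog}

By the quantifier elimination of \cite{DMM}, a definable class is coded by a set, namely a quantifier-free formula together with a tuple of surreals. Elements of $\cE_n$ and $\cL_n$ are handled through such codes, and an integral is a class function on codes that respects equality almost everywhere. So no classes of classes are needed. Definitions \ref{DL} and \ref{DI} involve no parameters, and their values do not depend on the finitely many auxiliary choices made. This is the sense in which $I^+$ is explicit.

The theorems quoted from \cite{CM1,CM2,DE,DMM,LR} are usually stated with the axiom of choice, but do not depend on it. A single application involves finitely many reals and restricted analytic functions, coded by one real $r$. The theorems hold in the constructible universe $\mathsf L[r]$, which satisfies ZFC. The axioms of \cite{DMM} for the functions coded in $\mathsf L[r]$ are complete, and they are verified directly in $\RR$ and in $\No$. So first-order conclusions pass to both structures. The conclusions about Lebesgue integrals are $\Pi^1_2$ in a real of $\mathsf L[r]$, and they pass to the universe by Shoenfield's absoluteness theorem.

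\end{document}
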